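\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[L\'evy-driven SDEs with vanishing drifts]{A Short Proof of the Quantitative Asymptotics for L\'evy-Driven SDEs with Vanishing Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao and Wang recently obtained convergence rates for the rescaled solutions of SDEs with a power-law drift that vanishes in time, driven by a L\'evy noise with tail index $\alpha$. They use couplings for $\alpha<2$ and asymptotic pseudotrajectories for $\alpha\ge2$. We give one short, self-contained proof for all $\alpha$. The limiting drift is smoothed at a scale $\vv$, and the $j$-th derivative of the smoothed semigroup is allowed to be of size $\vv^{1-j}$. It\^o's formula and a choice of $\vv$ then give the rates, under weaker hypotheses. For $\alpha=2$ we also show that one of the stated logarithmic rates fails in part of its parameter range, and we give a replacement that is sharp up to iterated logarithms.
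\end{abstract}

\maketitle

\section{Background and main results}

\subsection{Background}
A time-inhomogeneous Markov process need not have an invariant probability measure (IPM). After a change of time and space it may nevertheless approach the IPM of a homogeneous process. This paper concerns the speed of that convergence for the following SDE on $\R^d$:
\begin{equation}\label{sde}
\dd X_t=\lambda(1+t)^{-\beta}X_t(1+|X_t|^2)^{(\gamma-1)/2}\,\dd t+\dd L_t .
\end{equation}
Here $L$ is a symmetric pure-jump L\'evy process, and $X_0$ is independent of $L$ and has law $\mu$.

Limit laws for one-dimensional equations of this kind were found by Gradinaru and Offret \cite{GO} for Brownian noise, and by Gradinaru and Luirard \cite{GL} for stable noise. Both papers use a change of time and space. Rates of convergence, in every dimension, are due to Bao and Wang \cite[Theorems 1.1--1.4]{BW}, and we know of no other proof of their results.

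The proof in \cite{BW} depends on the tail index $\alpha$ of $L$. For $\alpha<2$ it constructs Markov couplings between an additive process and a L\'evy process, together with distance functions adapted to them. For $\alpha\ge2$ it follows the asymptotic pseudotrajectory method of \cite{BBC}. That part requires three derivatives of a smoothed semigroup to be bounded \emph{uniformly} in the smoothing parameter $\vv$. These bounds are derived from a super-Poincar\'e inequality, heat kernel estimates, Bismut--Elworthy--Li formulas and Malliavin calculus.

Our observation is that uniformity in $\vv$ is unnecessary. The generators converge at a definite rate, so negative powers of $\vv$ are affordable if $\vv$ tends to zero slowly with time. Derivative bounds with such a loss follow from a few lines of ordinary differential equations, and they work equally for stable and Brownian noise.

\subsection{Main results}
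Put $\eta=\alpha\wedge2$ and $\beta_*=1+(\gamma-1)/\eta$. The following two hypotheses are in force throughout. They cover every case for which \cite[Theorems 1.1--1.4]{BW} assert a bound.
\begin{itemize}
\item[$({\bf H}_1)$] The L\'evy measure of $L$ is non-zero and has the form
\[
\nu(\dd z)=a(z)\I_{\{|z|\le1\}}\,\dd z+c_*|z|^{-d-\alpha}\I_{\{|z|>1\}}\,\dd z,
\]
where $c_*>0$, $\alpha\in(0,\infty]$, $a$ is even and $\int_{\{|z|\le1\}}|z|^2a(z)\,\dd z<\infty$.
\item[$({\bf H}_2)$] We have $\beta>0$, $\lambda\ne0$, $0<\gamma<\alpha$, and one of the following holds:
\begin{itemize}
\item[$(a)$] $\beta>\beta_*$, and $\lambda<0$ or $\gamma\le1$;
\item[$(b)$] $\beta=\beta_*$, and either $\lambda<0$, or $\gamma=1$ and $\lambda<1/\eta$;
\item[$(b')$] $\beta=\beta_*$, $\lambda>0$, $\alpha<1$ and $\int_{\{|z|\le1\}}|z|a(z)\,\dd z<\infty$;
\item[$(c)$] $\beta<\beta_*$, $\lambda<0$ and $\gamma\ge1$.
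\end{itemize}
If $\alpha=2$, we also require $\beta=1$ in $(b)$ and $(c)$, so that $\gamma=1$ in $(b)$ and $\gamma>1$ in $(c)$.
\end{itemize}

The limiting SDE is
\begin{equation}\label{limit}
\dd \overline Y_s=\big(-\kappa\overline Y_s+\lambda k\,\overline Y_s|\overline Y_s|^{\gamma-1}\big)\,\dd s+\dd S_s,
\qquad
(\kappa,k)=\begin{cases}(1/\eta,0)&\text{in }(a),\\ (1/\eta,1)&\text{in }(b),(b'),\\ (0,1+2\gamma_0)&\text{in }(c),\end{cases}
\end{equation}
where $\gamma_0=0$ if $\alpha\ne2$, and $\gamma_0=1/(\gamma-1)$ if $\alpha=2$. For $\alpha<2$, $S$ is the symmetric stable process with L\'evy measure $\nu^{(\alpha)}(\dd z)=c_*|z|^{-d-\alpha}\,\dd z$. For $\alpha=2$, it is a Brownian motion with covariance $c_*\omega_dI_d$, where $\omega_d$ is the volume of the unit ball. For $\alpha>2$, it is a Brownian motion with covariance $\int z\otimes z\,\nu(\dd z)$. Proposition \ref{compare} shows that \eqref{limit} has a unique IPM, which we denote by $\pi$.

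We write $\mathscr L_\zeta$ for the law of $\zeta$, and $M_p=1+\mu(|\cdot|^p)$. For a cost function $\varrho$, let $\W_\varrho(\mu_1,\mu_2)$ be the infimum of $\E\varrho(\zeta_1-\zeta_2)$ over all couplings $(\zeta_1,\zeta_2)$ of $\mu_1$ and $\mu_2$. Set also
\[
\dd_{\mathcal F_c}(\mu_1,\mu_2)=\sup_{f\in\mathcal F_c}|\mu_1(f)-\mu_2(f)|,\qquad
\mathcal F_c=\Big\{f\in C_c^\infty(\R^d):\sum_{j=0}^3\|\nabla^jf\|_\infty\le1\Big\}.
\]
The constants $C,c>0$ may change from line to line. They depend only on $d,\nu,\beta,\gamma,\lambda$ and the moment exponent $p$. In particular, they never depend on $\mu$ or $\vv$.

\subsubsection{\bf Asymptotics: power scaling with $\alpha\neq2$}
Let $q=1/\eta$ in cases $(a)$, $(b)$ and $(b')$, and $q=\beta/(\eta+\gamma-1)$ in case $(c)$.

\begin{theorem}\label{main}{\bf($\alpha\ne2$)}
Assume $({\bf H}_1)$ and $({\bf H}_2)$ with $\alpha\ne2$, and let $p\in(0,\alpha)$. Then, for all $t\ge1$ and all $\mu$ with $M_{p\vee\gamma}<\infty$,
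\[
\W_{|\cdot|^p}\big(\mathscr L_{t^{-q}X_t},\pi\big)\le CM_{p\vee\gamma}\,t^{-c}.
\]
\end{theorem}

This statement contains the first three main theorems of \cite{BW}.
\begin{itemize}
\item \cite[Theorem 1.1]{BW} treats $1\le\alpha<2$ with the cost $|\cdot|^{\theta_1}\wedge|\cdot|^{\theta_2}$, where $0<\theta_2<\alpha<\theta_1\le2$. Take $p=\theta_2$. The assumption $\int_{\{|z|\le1\}}|z|^{\theta_1}a(z)\,\dd z<\infty$ is no longer needed, and the required moment of $\mu$ drops from $\theta_2\vee(\gamma(1\vee\theta_2))$ to $\theta_2\vee\gamma$.
\item \cite[Theorem 1.2]{BW} treats $\alpha<1$ with the cost $|\cdot|\wedge|\cdot|^\gamma$. Take $p=\gamma$.
\item \cite[Theorem 1.3]{BW} treats $\alpha>2$ with the distance $\dd_{\mathcal F_c}$. Take $p=1\wedge\gamma$ and use $\dd_{\mathcal F_c}\le2\W_{|\cdot|^p}$. Neither the radial symmetry of $a$ nor the condition $\gamma>1\vee(3-d/2)$ is needed.
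\end{itemize}
As in those three statements, the exponent is left unspecified. We have not optimised it, and we claim no comparison with the values listed in the comments after \cite[Theorem 1.1]{BW}.

\subsubsection{\bf Asymptotics: critical scaling with $\alpha=2$}
Here we use the scaling functions of \cite{BW}:
\begin{equation}\label{scale2}
\begin{aligned}
g_s&=\e^{-(1+s)/2},&\quad\varphi_s&=1+2\int_1^{1+s}\frac{\e^u}{u}\,\dd u&&\text{in }(a),(b),\\
g_s&=(\e+s)^{-\gamma_0},&\quad\varphi_s&=1+\frac1{\gamma_0}\int_\e^{\e+s}\frac{u^{2\gamma_0}}{\ln u}\,\dd u&&\text{in }(c).
\end{aligned}
\end{equation}
Let $\mu_t$ be the law of $g_TX_t$, where $T$ is defined by $\varphi_T=t$.

\begin{theorem}\label{critical}{\bf($\alpha=2$)}
Assume $({\bf H}_1)$ and $({\bf H}_2)$ with $\alpha=2$. Then, for all $t\ge3$ and all $\mu$ with $M_\gamma<\infty$,
\begin{equation}\label{upper}
\dd_{\mathcal F_c}(\mu_t,\pi)\le CM_\gamma
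\begin{cases}(\ln t)^{-1}&\text{in }(a),(b),\\ (\ln t)^{-\gamma/(1+\gamma)}\ln\ln t&\text{in }(c).\end{cases}
\end{equation}
Moreover, in case $(b)$ with $X_0=0$, for all large $t$,
\begin{equation}\label{lower}
\dd_{\mathcal F_c}(\mu_t,\pi)\ge c\,(\ln t)^{-1}(\ln\ln t)^{-2}.
\end{equation}
\end{theorem}

In cases $(a)$ and $(c)$, \eqref{upper} improves the rate $(\ln t)^{-1/2}$ of \cite[Theorem 1.4]{BW}. In case $(b)$, that theorem states the rate $(\ln t)^{\lambda-1/2}$ for all $\lambda<1/2$. For $\lambda\ge-1/2$ this follows from \eqref{upper}. For $\lambda<-1/2$ it is false by \eqref{lower}, and \eqref{upper} takes its place.

\smallskip
We now indicate which ingredients come from earlier work.
\begin{enumerate}
\item The scalings, the smoothed drift, the Lyapunov function and the Taylor comparison of generators all appear in \cite{BW}. What we need of them is proved in Section \ref{sec2}. No result of \cite{BW} is used.
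\item Decaying derivative bounds and moment bounds are known to give weak error estimates that are uniform in time. The closest reference is Crisan, Dobson and Ottobre \cite{CDO}, who also bound derivatives pathwise by a Feynman--Kac functional. What we add is the scale-dependent estimate \eqref{grad} and the time-dependent choice of $\vv$. Together they replace Sections 2 and 5 and Lemma 6.1 of \cite{BW}.
\item Case $(b')$ occurs only in \cite[Theorem 1.2]{BW}. Its gradient bound is essentially \cite[Theorem 1.1(a)]{LW}. We reprove it to make the independence of $\vv$ visible. The proof uses the refined basic coupling of Luo and Wang \cite{LW} and a concave distance as in \cite{Eb}, written as a maximum principle in the manner of \cite{PP}.
\end{enumerate}

Section \ref{sec2} compares generators and bounds moments. Section \ref{sec3} proves the derivative estimate. Section \ref{sec4} combines them and proves both theorems.

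\section{Two preliminaries}\label{sec2}

\subsection{The generator of the time-space changed process}
For $\vv\in[0,1]$, let
\[
h_\vv(y)=y(\vv^2+|y|^2)^{(\gamma-1)/2},\qquad b^\vv(y)=-\kappa y+\lambda kh_\vv(y),\qquad \G^\vv=\langle b^\vv,\nabla\rangle+A,
\]
where $A$ is the generator of $S$. Thus $\G^0$ is the generator of \eqref{limit}. Note that $|h_\vv(y)|\le(1+|y|)^\gamma$, and that $h_\vv(y)$ is homogeneous of degree $\gamma$ in $(y,\vv)$. For $\vv\in(0,1]$, define
\[
[\phi]_\vv=\max_{1\le j\le3}\vv^{j-1}\|\nabla^j\phi\|_\infty\quad\text{in }(a),(b),(c),
\qquad [\phi]_\vv=\|\nabla\phi\|_\infty\quad\text{in }(b').
\]

If $\alpha\ne2$, define $\varphi$ and $g$ by
\[
\varphi_0=1,\qquad \varphi_s'=\varphi_s^{q\eta},\qquad g_s=\varphi_s^{-q}.
\]
Then $\varphi_s'g_s^\eta=1$. Also $q\eta\le1$, with strict inequality exactly in case $(c)$. If $\alpha=2$, use \eqref{scale2}. Then $\varphi_s'g_s^2=1/\ell_s$, where $\ell_s:=\ln(1/g_s)$.

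Let $Y_s=g_sX_{\varphi_s}$. By It\^o's formula for $X$ and the substitution $t=\varphi_s$, the process $Y$ has the time-dependent generator $\G_s=\langle b_s,\nabla\rangle+A_s$, where
\begin{gather*}
b_s(y)=\frac{g_s'}{g_s}\,y+\lambda k_sh_{g_s}(y),\qquad k_s=\varphi_s'g_s^{1-\gamma}(1+\varphi_s)^{-\beta},\\
A_s\phi(y)=\int\delta\phi(y,z)\,\nu_s(\dd z),\qquad \delta\phi(y,z)=\tfrac12\big(\phi(y+z)+\phi(y-z)\big)-\phi(y).
\end{gather*}
Here $\nu_s$ is $\varphi_s'$ times the image of $\nu$ under $z\mapsto g_sz$. In particular,
\begin{equation}\label{nus}
\nu_s=\varphi_s'g_s^\alpha\,\nu^{(\alpha)}\ \text{ on }\{|z|>g_s\},\qquad
\int_{\{|z|\le g_s\}}|z|^j\,\nu_s(\dd z)=\varphi_s'g_s^j\int_{\{|z|\le1\}}|z|^ja(z)\,\dd z,
\end{equation}
where the first measure is read as zero if $\alpha=\infty$.

The errors will be measured by
\[
\big(\rho_s,N(\vv)\big)=\begin{cases}\big(\varphi_s^{-c_0},\ \vv^{-2}\big),&\alpha\ne2,\\ \big(1/\ell_s,\ \vv^{-1}\ln(\e/\vv)\big),&\alpha=2,\end{cases}
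\qquad
D(\vv)=\begin{cases}0,&k=0\text{ or }\gamma=1,\\ \vv^{\gamma\wedge2},&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{gen}
If $c_0>0$ is small enough, then for all $\vv\in(0,1]$, $s\ge0$, $y\in\R^d$ and $\phi\in C_b^3(\R^d)$ with $[\phi]_\vv\le1$,
\[
|(\G^0-\G^\vv)\phi(y)|\le CD(\vv)(1+|y|)^\gamma,\qquad
|(\G_s-\G^0)\phi(y)|\le C\rho_sN(\vv)(1+|y|)^\gamma .
\]
\end{lemma}

\begin{proof}
\emph{The drifts.} We have
\begin{equation}\label{hdiff}
|h_\vv(y)-h_0(y)|\le C\vv^2(\vv+|y|)^{\gamma-2}\le C\vv^{\gamma\wedge2}(1+|y|)^\gamma .
\end{equation}
Indeed, homogeneity reduces the first inequality to $\vv=1$. There it is trivial for $|y|\le1$ and follows from the mean value theorem for $|y|>1$. This proves the first assertion, since $b^\vv=b^0$ when $k=0$ or $\gamma=1$.

Next we check that
\begin{equation}\label{coef}
|g_s'/g_s+\kappa|+|k_s-k|+g_s^{\gamma\wedge2}\le C\rho_s .
\end{equation}
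For $\alpha\ne2$, this is read off from $g_s'/g_s=-q\varphi_s^{q\eta-1}$ and $k_s=\varphi_s^{\beta\wedge\beta_*}(1+\varphi_s)^{-\beta}$. For $\alpha=2$, only $k_s$ needs attention. Integration by parts in \eqref{scale2} gives, as $s\to\infty$,
\begin{equation}\label{parts}
1+\varphi_s=\varphi_s'\,(1+O(\rho_s))\ \text{ in }(a),(b),\qquad
1+\varphi_s=\frac{(\e+s)\varphi_s'}{1+2\gamma_0}\,(1+O(\rho_s))\ \text{ in }(c).
\end{equation}
Hence $k_s=O(g_s^{2(\beta-\beta_*)}\ell_s^{\beta-1})$ in $(a)$, and $k_s=k+O(\rho_s)$ in $(b)$ and $(c)$. So \eqref{coef} holds. Its first term vanishes except in case $(c)$, where $\gamma\ge1$. Therefore \eqref{hdiff} and \eqref{coef} give
\[
|b_s(y)-b^0(y)|\le C\rho_s(1+|y|)^\gamma .
\]

\emph{The noises.} It remains to show that $|(A_s-A)\phi|\le C\rho_sN(\vv)$.

Let $\alpha<2$. By \eqref{nus}, $\nu_s$ and $\nu^{(\alpha)}$ differ only on $\{|z|\le g_s\}$. Take $j=1$ in case $(b')$ and $j=2$ otherwise. Then
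\[
|(A_s-A)\phi|\le\|\nabla^j\phi\|_\infty\int_{\{|z|\le g_s\}}|z|^j\,(\nu_s+\nu^{(\alpha)})(\dd z)\le C\vv^{-1}g_s^{j-\alpha}.
\]

For $\alpha\ge2$, put $R(z)=\delta\phi(y,z)-\frac12\langle z,\nabla^2\phi(y)z\rangle$. Taylor's formula gives
\[
|R(z)|\le(\vv^{-1}|z|^2)\wedge(\vv^{-2}|z|^3).
\]
If $\alpha>2$, the covariance of $S$ equals $\int z\otimes z\,\nu_s(\dd z)$. So, for fixed $0<\theta<1\wedge(\alpha-2)$,
\[
|(A_s-A)\phi|\le\int|R|\,\dd\nu_s\le\vv^{-2}\int|z|^{2+\theta}\,\nu_s(\dd z)\le C\vv^{-2}g_s^\theta .
\]
If $\alpha=2$, the covariance of $S$ equals $\int_{\{g_s<|z|\le1\}}z\otimes z\,\nu_s(\dd z)$ by \eqref{nus}. Splitting at $|z|=g_s$ and $|z|=1$, we get
\begin{align*}
|(A_s-A)\phi|&\le\int_{\{|z|\le g_s\}}\frac{|z|^2}{\vv}\,\nu_s(\dd z)+\int_{\{g_s<|z|\le1\}}|R|\,\dd\nu_s+\int_{\{|z|>1\}}|z|\,\nu_s(\dd z)\\
&\le\frac C{\ell_s}\Big(\frac1\vv+\int_0^1\Big(\frac1{\vv r}\wedge\frac1{\vv^2}\Big)\,\dd r+1\Big)\le C\rho_sN(\vv).\qedhere
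\end{align*}
\end{proof}

\subsection{Uniform moment estimates}
For $\vv\in(0,1]$, the drift $b^\vv$ is smooth and one-sided Lipschitz. Hence
\begin{equation}\label{smooth}
\xi_t^x=x+\int_0^tb^\vv(\xi_r^x)\,\dd r+S_t
\end{equation}
can be solved path by path, as an ordinary differential equation for $\xi^x-S$, and $\xi_t^x$ is smooth in $x$.

\begin{lemma}\label{mom}
For $p\in(0,\alpha)$ and $s\ge0$,
\[
\E(|Y_s|^p\mid X_0)\le C(1+\e^{-cs}|X_0|^p).
\]
The same bound, with the initial value in place of $X_0$, holds for the solution of \eqref{smooth} and for every weak solution of \eqref{limit}.
\end{lemma}

\begin{proof}
Let $V(y)=(1+|y|^2)^{p/2}$. If $|z|\le(1+|y|)/2$, Taylor's formula gives $|\delta V(y,z)|\le C|z|^2(1+|y|)^{p-2}$. Otherwise $|\delta V(y,z)|\le C|z|^p$. Hence, by \eqref{nus},
\[
|A_sV(y)|\le C(1+|y|)^{(p-2)^+}\int\big(|z|^2\I_{\{|z|\le1\}}+|z|^p\I_{\{|z|>1\}}\big)\,\nu_s(\dd z)\le C(1+|y|)^{(p-2)^+}.
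\]
The right side is $o(V(y))$ as $|y|\to\infty$. Next,
\[
\langle y,b_s(y)\rangle=\big(g_s'/g_s+\lambda k_s(g_s^2+|y|^2)^{(\gamma-1)/2}\big)|y|^2 .
\]
This is at most $C(1+|y|^2)$, because $\lambda>0$ occurs only with $\gamma\le1$. Since $k_s\to k$, in each case of $({\bf H}_2)$ the factor in front of $|y|^2$ is at most $-c$ once $s$ and $|y|$ are both large.

Thus $\G_sV\le CV$ for all $s$, and $\G_sV\le C-cV$ for all large $s$. The first inequality also holds for the generator of $X$ on $[0,1]$, which controls $Y_0=g_0X_1$. It\^o's formula, localisation and Fatou's lemma now give the claim. In the same way, $\G^\vv V\le C-cV$ for all $\vv\in[0,1]$, which proves the last assertion.
\end{proof}

\section{Uniform-in-time derivative estimates: the pathwise approach}\label{sec3}
Let $P_t^\vv f(x)=\E f(\xi_t^x)$ be the semigroup of \eqref{smooth}.

\begin{proposition}\label{key}
For all $\vv\in(0,1]$, $t\ge0$ and $f\in C_c^\infty(\R^d)$,
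\begin{equation}\label{grad}
[P_t^\vv f]_\vv\le C\e^{-ct}[f]_\vv .
\end{equation}
Moreover, $u(t,x)=P_t^\vv f(x)$ is of class $C^{1,2}$, $u(t,\cdot)$ is bounded in $C_b^3$ on bounded time intervals, and $\partial_tu=\G^\vv u$.
\end{proposition}

The proof occupies the next three subsections.

\subsection{The dissipative cases $(a)$, $(b)$ and $(c)$}\label{diss}
Put
\[
w(y)=(\vv^2+|y|^2)^{1/2},\qquad K=\kappa-\lambda k(1\wedge\gamma)w^{\gamma-1}.
\]
We have
\[
\nabla h_\vv=w^{\gamma-1}\big(I_d+(\gamma-1)w^{-2}\,y\otimes y\big)\ge(1\wedge\gamma)w^{\gamma-1}I_d,
\]
and homogeneity gives $|\nabla^jh_\vv|\le Cw^{\gamma-j}\le C\vv^{1-j}w^{\gamma-1}$ for $j=2,3$. In the present cases, either $\lambda<0$ or $b^\vv(y)=-Ky$ with a constant $K>0$. Therefore $K>0$, and
\begin{equation}\label{K}
\nabla b^\vv\le-KI_d,\qquad |\nabla^jb^\vv|\le C\vv^{1-j}K\quad(j=2,3).
\end{equation}
So the higher derivatives of the drift are dominated by its local rate of contraction.

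Let $J_t^{(j)}=\nabla_x^j\xi_t^x$ and $H_t=\int_0^tK(\xi_r^x)\,\dd r$. Differentiating \eqref{smooth} in $x$ gives
\[
\frac{\dd}{\dd t}J_t^{(j)}=\nabla b^\vv(\xi_t^x)J_t^{(j)}+Q_t^{(j)},\qquad J_0^{(1)}=I_d,\quad J_0^{(2)}=0,\quad J_0^{(3)}=0 .
\]
Here $Q^{(1)}=0$ and, up to symmetrisation,
\[
Q^{(2)}=\nabla^2b^\vv(J^{(1)},J^{(1)}),\qquad
Q^{(3)}=3\nabla^2b^\vv(J^{(1)},J^{(2)})+\nabla^3b^\vv(J^{(1)},J^{(1)},J^{(1)}).
\]
By \eqref{K}, the solution operator of the homogeneous equation from time $r$ to time $t$ has norm at most $\e^{-(H_t-H_r)}$. Thus $|J_t^{(1)}|\le\e^{-H_t}$. Then, first for $j=2$ and next for $j=3$,
\[
|J_t^{(j)}|\le C\vv^{1-j}\int_0^t\e^{-(H_t-H_r)}\e^{-2H_r}\,\dd H_r\le C\vv^{1-j}\e^{-H_t}.
\]
These bounds allow differentiation under the expectation, and the chain rule gives
\[
[P_t^\vv f]_\vv\le C[f]_\vv\,\sup_x\E\,\e^{-H_t}.
\]
In cases $(a)$ and $(b)$ we have $K\ge c$, and \eqref{grad} follows.

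In case $(c)$ we only know that $K(y)\ge c|y|^{\gamma-1}$, so we use the noise near the origin. Let $\chi(y)=\e^{-|y|^2}$. Then $A\chi(0)<0$ and $\nabla\chi(0)=0$. Hence, uniformly in $\vv$, we have $\G^\vv\chi\le-c$ on a small ball around $0$, and $\G^\vv\chi\le C$ everywhere. Outside that ball, $K\ge c$. So for a small fixed $\sigma\in(0,1)$, the function $U=1+\sigma\chi$ satisfies
\[
\G^\vv U-KU\le-cU\quad\text{on }\R^d .
\]
Therefore $\e^{ct-H_t}U(\xi_t^x)$ is a supermartingale, and $\E\,\e^{-H_t}\le2\e^{-ct}$. This proves \eqref{grad}.

\subsection{The backward equation}
In all cases, $u(t,\cdot)$ is bounded in $C_b^3$ on bounded time intervals. This was just shown for $(a)$, $(b)$ and $(c)$. In case $(b')$ it follows from Gronwall's inequality, because all derivatives of $b^\vv$ are bounded. Since $u$ is continuous, it follows that $\nabla u$, $\nabla^2u$ and $\G^\vv u$ are jointly continuous.

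Fix $t$, and set $v_r(y)=u(t,\e^{-\kappa(\tau-r)}y)$ for $0\le r\le\tau$. The exponential factor cancels the linear part of the drift in It\^o's formula, which gives
\[
u(t+\tau,x)-u(t,\e^{-\kappa\tau}x)=\int_0^\tau\E\big(\lambda k\langle h_\vv,\nabla v_r\rangle+Av_r\big)(\xi_r^x)\,\dd r .
\]
The random variables on the right are uniformly integrable, by Lemma \ref{mom} with $p\in(\gamma,\alpha)$. Dividing by $\tau$ and letting $\tau\downarrow0$ shows that the right derivative of $u$ in $t$ is the continuous function $\G^\vv u$. Hence $u\in C^{1,2}$ and $\partial_tu=\G^\vv u$.

\subsection{The partially dissipative case $(b')$}
Here $\gamma<\alpha<1$, and $\theta:=\alpha+\gamma-1=\alpha\beta>0$. The vector $h_\vv(y)$ consists of the first $d$ coordinates of the $\gamma$-H\"older map $z\mapsto z|z|^{\gamma-1}$ at $z=(y,\vv)$. So there is $C_1$, independent of $\vv$, such that
\begin{equation}\label{holder}
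\langle x-y,b^\vv(x)-b^\vv(y)\rangle\le r(C_1r^\gamma-r/\alpha),\qquad r=|x-y|.
\end{equation}
Let $n$ be the density of $\nu^{(\alpha)}$. For $v\ne0$, put $m_\pm(z)=\frac12\big(n(z)\wedge n(z\pm v)\big)$. Then $m_\pm(z\mp v)=m_\mp(z)$. By scaling, $\int m_\pm(z)\,\dd z=c_1|v|^{-\alpha}$ with $c_1\in(0,\infty)$.

Choose $r_0>0$ so that $C_1r^\gamma\le r/(2\alpha)$ for $r\ge r_0$, and define
\[
\psi(r)=\int_0^r\e^{-B(s\wedge r_0)^\theta}\,\dd s,\qquad B=\frac{C_1(1+\theta)}{c_1\theta}.
\]
Then $\psi$ is concave and $\psi'(r_0)r\le\psi(r)\le r$. For $r\le r_0$,
\[
2\psi(r)-\psi(2r)\ge\int_0^r\big(\psi'(s)-\psi'(r)\big)\,\dd s\ge B\psi'(r)\int_0^r(r^\theta-s^\theta)\,\dd s=\frac{C_1}{c_1}\,r^{\alpha+\gamma}\psi'(r).
\]
For $r>r_0$, the left side is still non-negative. Consequently, with $c_2=\psi'(r_0)/(4\alpha)$, for all $r>0$,
\begin{equation}\label{psi}
\psi'(r)(C_1r^\gamma-r/\alpha)+c_1r^{-\alpha}\big(\psi(2r)-2\psi(r)\big)\le-\frac{r\psi'(r)}{2\alpha}\le-2c_2\psi(r).
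\end{equation}

We may assume that $\|\nabla f\|_\infty=\psi'(r_0)$. It then suffices to show that, for every $T>0$,
\[
\Phi(t,x,y):=u(t,x)-u(t,y)-\e^{-c_2t}\psi(|x-y|)\le0\quad\text{on }[0,T]\times\R^{2d}.
\]
Suppose that $\sup\Phi>0$. Since $b^\vv$ is Lipschitz and $f$ has compact support, $u(t,x)\to0$ as $|x|\to\infty$, uniformly in $t\le T$. Also $\psi(r)\to\infty$ as $r\to\infty$. So the supremum is attained at some $(t,x,y)$, necessarily with $t>0$ and $v:=x-y\ne0$.

Write $r=|v|$ and $u=u(t,\cdot)$. By maximality, $\nabla u(x)=\nabla u(y)=\e^{-c_2t}\psi'(r)v/r$, and
\[
\Gamma(z,z'):=u(x+z)-u(x)-u(y+z')+u(y)\le\e^{-c_2t}\big(\psi(|v+z-z'|)-\psi(r)\big).
\]
Since $\alpha<1$, the integrals below converge absolutely. The identity $m_\pm(z\mp v)=m_\mp(z)$ gives
\begin{align*}
Au(x)-Au(y)&=\int\big[\Gamma(z,z)(n-m_+-m_-)(z)+\Gamma(z,z+v)m_+(z)+\Gamma(z,z-v)m_-(z)\big]\,\dd z\\
&\le\e^{-c_2t}c_1r^{-\alpha}\big(\psi(2r)-2\psi(r)\big).
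\end{align*}
Together with the backward equation, \eqref{holder} and \eqref{psi}, this yields
\[
0\le\partial_t\Phi(t,x,y)\le-c_2\e^{-c_2t}\psi(r)<0 .
\]
This contradiction completes the proof of Proposition \ref{key}.\qed

\section{A general comparison estimate and proofs of Theorems \ref{main} and \ref{critical}}\label{sec4}

\subsection{A general comparison estimate}

\begin{proposition}\label{compare}
Equation \eqref{limit} is weakly well posed. It has a unique IPM $\pi$, and $\pi(|\cdot|^p)<\infty$ for all $p\in(0,\alpha)$. If $M_\gamma<\infty$, then for all $T\ge0$, $\vv\in(0,1]$ and $f\in C_c^\infty(\R^d)$,
\begin{equation}\label{master}
|\E f(Y_T)-\pi(f)|\le CM_\gamma\big(\|f\|_\infty+[f]_\vv\big)\big(D(\vv)+\rho_TN(\vv)\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: It\^o's formula.} Apply It\^o's formula to $P^\vv_{T-s}f(Y_s)$. By the backward equation, its drift is $(\G_s-\G^\vv)P^\vv_{T-s}f(Y_s)$. Lemma \ref{gen}, Lemma \ref{mom} and \eqref{grad} therefore give
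\begin{equation}\label{ito1}
|\E f(Y_T)-\E P_T^\vv f(Y_0)|\le CM_\gamma[f]_\vv\int_0^T\e^{-c(T-s)}\big(D(\vv)+\rho_sN(\vv)\big)\,\dd s .
\end{equation}
The local martingale here is a true martingale, because $P^\vv_{T-s}f$ is bounded and the drift is integrable. For any weak solution $\overline Y$ of \eqref{limit}, with filtration $(\mathscr F_s)$, the same argument gives
\begin{equation}\label{ito2}
\big|\E\big(f(\overline Y_{s+T})\mid\mathscr F_s\big)-P_T^\vv f(\overline Y_s)\big|\le C[f]_\vv D(\vv)(1+|\overline Y_s|)^\gamma .
\end{equation}

\emph{Step 2: the limiting SDE.} The drift $b^0$ is continuous and $\langle y,b^0(y)\rangle\le C$, so global weak solutions exist by the usual compactness argument. (Outside case $(b')$ they are pathwise unique, since $-b^0$ is monotone.) Let $\vv\downarrow0$ in \eqref{ito2}, and note that $[f]_\vv\le[f]_1$. We find that every weak solution is a Markov process with the same semigroup, namely $\overline P_Tf=\lim_{\vv\downarrow0}P_T^\vv f$. By \eqref{grad},
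\begin{equation}\label{contr}
|\overline P_Tf(x)-\overline P_Tf(y)|\le C\e^{-cT}[f]_1|x-y| .
\end{equation}
In particular, the transition probabilities are weakly continuous in $x$. The Krylov--Bogoliubov theorem and Lemma \ref{mom} then give an IPM $\pi$ with the stated moments. By \eqref{contr} and bounded convergence, it is the only IPM.

\emph{Step 3: conclusion.} We may assume that $\|f\|_\infty+[f]_\vv\le1$. Applying \eqref{ito2} to the stationary solution gives $|\pi(f)-\pi(P_T^\vv f)|\le CD(\vv)$. By \eqref{grad},
\[
|P_T^\vv f(x)-P_T^\vv f(y)|\le2\wedge\big(C\e^{-cT}|x-y|\big)\le C\big(\e^{-cT}|x-y|\big)^{1\wedge\gamma}.
\]
Hence $|\E P_T^\vv f(Y_0)-\pi(P_T^\vv f)|\le CM_\gamma\e^{-cT}$. Adding these two bounds to \eqref{ito1}, we obtain
\[
|\E f(Y_T)-\pi(f)|\le CM_\gamma\Big(D(\vv)+\e^{-cT}+N(\vv)\int_0^T\e^{-c(T-s)}\rho_s\,\dd s\Big),
\]
where $c$ does not depend on $c_0$.

This implies \eqref{master}, because $\rho_s\le C\e^{c(T-s)/2}\rho_T$ for $0\le s\le T$. For $\alpha\ne2$, that inequality follows from $\varphi'\le\varphi$ once we take $c_0\le c/2$. For $\alpha=2$, it holds because $\ell$ is Lipschitz and bounded away from zero.
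\end{proof}

\subsection{Proof of Theorem \ref{main}}
Define $T$ by $\varphi_T=t$. Then $Y_T=t^{-q}X_t$, $\rho_T=t^{-c_0}$ and $t\le\e^T$.

We first bound $W:=\W_{1\wedge|\cdot|}(\mathscr L_{Y_T},\pi)$. By Kantorovich--Rubinstein duality and a cut-off, $W$ is at most the supremum of $|\E f(Y_T)-\pi(f)|$ over compactly supported $2$-Lipschitz functions $f$ with $\|f\|_\infty\le1$. The mollification $f_\vv$ of such an $f$ at scale $\vv$ satisfies
\[
\|f-f_\vv\|_\infty\le2\vv,\qquad \|f_\vv\|_\infty+[f_\vv]_\vv\le C .
\]
So \eqref{master} with $\vv=t^{-c_0/3}$ gives
\begin{equation}\label{BL}
W\le CM_\gamma\big(\vv+\vv^{\gamma\wedge2}+t^{-c_0}\vv^{-2}\big)\le CM_\gamma\,t^{-c_0(1\wedge\gamma)/3}.
\end{equation}

It remains to pass to the cost $|\cdot|^p$. On an extension of the probability space, choose $Z$ with law $\pi$ such that $\E(1\wedge|Y_T-Z|)=W$. The event $F=\{|Y_T-Z|>1\}$ has probability at most $W$, and
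\[
\E|Y_T-Z|^p\le W^{1\wedge p}+C\,\E\big[(|Y_T|^p+|Z|^p)\I_F\big].
\]
Fix $p'\in(p,\alpha)$ and let $\vartheta=1-p/p'$. H\"older's inequality gives $\E[|Z|^p\I_F]\le CW^\vartheta$. For the other term, we apply H\"older's inequality conditionally on $X_0$, then Lemma \ref{mom} with exponent $p'$, and then Jensen's inequality:
\[
\E\big[|Y_T|^p\I_F\big]\le C\,\E\big[(1+\e^{-cT}|X_0|^p)\,\PP(F\mid X_0)^\vartheta\big]\le CW^\vartheta+CM_p\,t^{-c}.
\]
Combined with \eqref{BL}, these bounds give $\E|Y_T-Z|^p\le CM_{p\vee\gamma}\,t^{-c}$.\qed

\subsection{Proof of Theorem \ref{critical}}
Let $\varphi_T=t\ge3$, so that $\mu_t=\mathscr L_{Y_T}$. By \eqref{parts}, $\ell_T$ is comparable to $\ln t$. Every $f\in\mathcal F_c$ satisfies $\|f\|_\infty+[f]_\vv\le1$. Hence \eqref{master} gives
\[
\dd_{\mathcal F_c}(\mu_t,\pi)\le CM_\gamma\Big(D(\vv)+\frac{\ln(\e/\vv)}{\vv\ln t}\Big).
\]
In cases $(a)$ and $(b)$ we have $D=0$, and we take $\vv=1$. In case $(c)$ we have $D(\vv)=\vv^\gamma$, and we take $\vv=(\ln t)^{-1/(1+\gamma)}$. This proves \eqref{upper}.

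For \eqref{lower}, let $\beta=\gamma=1$ and $X_0=0$. Then $\pi$ is Gaussian, and
\[
Y_T=g_T\int_0^t\Big(\frac{1+t}{1+r}\Big)^\lambda\,\dd L_r .
\]
Let $t$ be large and put $R=\ln\ln t$. Count the jumps of $L$ during $[t/2,t]$ whose size exceeds $2^{|\lambda|}R/g_T$. Their number is Poisson, with mean $\Lambda$ comparable to $tg_T^2R^{-2}$. By \eqref{parts}, $\Lambda$ is therefore comparable to $(R^2\ln t)^{-1}=R^{-2}\e^{-R}$.

Given that there is exactly one such jump, $Y_T$ is the sum of a vector of length greater than $R$ and an independent symmetric vector. Since $|v+y|\vee|v-y|\ge|v|$, it follows that
\[
\PP(|Y_T|>R)\ge\tfrac12\Lambda\e^{-\Lambda}.
\]
Choose $f$ with $\I_{\{|\cdot|\le R-1\}}\le f\le\I_{\{|\cdot|\le R\}}$ and $f/C\in\mathcal F_c$, where $C$ does not depend on $R$. Then
\[
C\,\dd_{\mathcal F_c}(\mu_t,\pi)\ge\pi(f)-\E f(Y_T)\ge\PP(|Y_T|>R)-\pi(|\cdot|>R-1)\ge cR^{-2}\e^{-R}-C\e^{-cR^2}.
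\]
For large $t$ the last term is negligible, and \eqref{lower} follows.\qed

\end{document}
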